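\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\out}{\mathsf{Out}(\mathbb{F})}
\newcommand{\aut}{\mathsf{Aut}(\mathbb{F})}
\newcommand{\WL}{\mathcal{WL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\jn}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem \ref{Limit}}
\newtheorem*{thmB}{Theorem \ref{cycles}}
\newtheorem*{thmC}{Theorem \ref{count}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weak limits under arbitrary elements of $\out$]{Weak limits of conjugacy classes under arbitrary elements of $\out$}
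\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the weak limits of conjugacy classes under iteration of an arbitrary outer automorphism $\phi$ of a free group of rank $N$. They are the generic leaves, the axes of periodic conjugacy classes, and the lines joining two limit points of orbits of a single automorphism representing a power of $\phi$. We also determine exactly which sets of lines occur as the limit set of one conjugacy class.

It follows that $\phi$ has finitely many nongeneric weak limits if and only if it is hyperbolic. In that case we show that there are at most $2N^2-2N-2$ of them, and that this bound is attained for every $N\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a free group of finite rank $N\geq 2$ and let $\phi\in\out$. When a nontrivial conjugacy class $[c]$ is iterated, the cyclic words $\phi^k[c]$ accumulate on bi-infinite words, or \textit{lines}. We write $\WL(\phi,[c])$ for the set of these weak limits and $\WL(\phi)$ for the union over all $[c]$. The attracting laminations of Bestvina, Feighn and Handel \cite{BFH-00} lie in $\WL(\phi)$, but in general they do not exhaust it. If $\phi$ is \textit{hyperbolic}, that is, has no periodic conjugacy class, then $\WL(\phi)\cup\WL(\phi^{-1})$ is Mitra's ending lamination for the mapping torus \cite{Mj-97}.

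For $\phi$ hyperbolic and fully irreducible, Kapovich and Lustig \cite{KL-14,KL-15} showed that $\WL(\phi)$ is the attracting lamination together with finitely many diagonal leaves. Ghosh \cite{Gh-20} treated all hyperbolic $\phi$. His main theorem says that every weak limit is a generic leaf or has both ends at attracting fixed points. He applied it to the finiteness of Cannon--Thurston fibers, which has since been proved in much greater generality \cite{BHLM-26}. At the opposite extreme, Feighn and Handel \cite{FH-19} described the limit lines of the eigenrays of a unipotent polynomially growing element.

Our first result (Section \ref{main}) determines $\WL(\phi)$ with no hypothesis on $\phi$. For $\Phi\in\aut$ put
$$\omega(\Phi)=\{P\in\partial\F : \Phi^k(h)\to P \text{ for some } h\in\F\}.$$
Such limit points were studied by Levitt and Lustig \cite{LL-08} and by Hilion \cite{Hi-11}. Let $\B_\omega(\phi)$ be the set of lines joining two points of $\omega(\Phi)$, for one and the same $\Phi$ representing a positive power of $\phi$. Let $\B_{gen}(\phi)$ be the set of generic leaves of attracting laminations of $\phi$, and $\B_{per}(\phi)$ the set of axes of $\phi$-periodic conjugacy classes. A line outside $\B_{gen}(\phi)$ is called \textit{nongeneric}.

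\begin{thmA}
For every $\phi\in\out$,
$$\WL(\phi)=\B_{gen}(\phi)\cup\B_{per}(\phi)\cup\B_\omega(\phi),$$
and each set $\WL(\phi,[c])$ contains only finitely many nongeneric lines. If $\phi$ is rotationless, then moreover:
\begin{enumerate}
\item the equality remains true if only principal automorphisms $\Phi\in P(\phi)$ are used in $\B_\omega(\phi)$, and for these $\omega(\Phi)=\Fix_+(\Phi)\cup\Tw(\Phi)$;
\item every line of $\WL(\phi,[c])$ is a limit of the whole sequence $\phi^k[c]$.
\end{enumerate}
\end{thmA}

Here $\Fix_+(\Phi)$ is the set of attracting fixed points, $i_a$ is conjugation by $a$, $a^\pm=\lim a^{\pm n}$, and
$$\Tw(\Phi)=\{a^+ : 1\neq a\in\Fix(\Phi),\ i_a^{-1}\Phi\in P(\phi)\}$$
is the set of \textit{twist points}. These have no counterpart in the hyperbolic case, and they record the direction of twisting. For $\Phi: x\mapsto x,\ y\mapsto yx$, the point $x^-=\lim\Phi^k(y^{-1})$ is a twist point and $x^+$ is not.

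For hyperbolic $\phi$ the theorem gives $\WL(\phi)=\B_{gen}(\phi)\cup\B_{sing}(\phi)$, where a singular line joins two attracting fixed points of the \textit{same} principal automorphism. This also corrects the converse half of the main theorem of \cite{Gh-20}; see Remark \ref{correction}.

Theorem \ref{Limit} does not say which limits occur together. To answer this we define a relation $\ell\to\ell'$ on aperiodic lines (Definition \ref{arrow}). It holds when the forward end of $\ell$ accumulates on $\ell'$, or the backward end of $\ell'$ accumulates on $\ell$, or $\ell$ spirals onto an axis from which $\ell'$ departs with a smaller twist coordinate. The definition involves no train track map.

\begin{thmB}
Let $\phi\in\out$ be rotationless. A set of lines equals $\WL(\phi,[c])$ for some non-fixed conjugacy class $[c]$ if and only if it is the closure of a finite cycle $\ell_1\to\dots\to\ell_n\to\ell_1$ of aperiodic lines in $\WL(\phi)$.
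\end{thmB}

In Section \ref{appl} we study the number $\mathfrak n(\phi)$ of nongeneric lines in $\WL(\phi)$, counted without orientation. It is finite exactly when $\phi$ is hyperbolic (Corollary \ref{hyp}), and we find its largest finite value in each rank.

\begin{thmC}
If $\phi\in\out$ is hyperbolic then $\mathfrak n(\phi)\leq 2N^2-2N-2$. For every $N\geq3$ there is a hyperbolic $\phi$ for which equality holds.
\end{thmC}

The proofs use the completely split train track maps of \cite{FH-11}. We regard such a map as a substitution on splitting units and argue by induction on height, in the spirit of \cite{FH-19} and of Hilion and Levitt \cite{HL-22}. The upper bound in Theorem \ref{count} comes from tracking the defect in the index inequality of \cite{GJLL-98}; Feighn and Handel \cite{FH-18} had already shown that rays of non-exponentially growing edges carry extra weight in that inequality. The extremal examples are built from an automorphism of J\"ager and Lustig \cite{JL-08}.

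\section{Preliminaries}

\subsection{Weak topology and weak limits}
A \textit{line} is the $\F$-orbit of an ordered pair of distinct points of $\partial\F$; the pairs in the orbit are its \textit{lifts}. The space $\B$ of lines has the quotient topology, called the weak topology. In a marked graph a line is an oriented bi-infinite reduced edge path, and a basic open set consists of the lines containing a given finite path. A bar denotes reversal and $\cl$ denotes closure. For $a\ne1$ the \textit{axis} of $a$ is $A_a=(a^-,a^+)$. Axes are called \textit{periodic} lines and all other lines \textit{aperiodic}. Axes are dense in the space of pairs.

The set $\Acc^+(\ell)$ consists of the lines whose finite subpaths all occur in every terminal ray of $\ell$. The set $\Acc^-(\ell)$ is defined in the same way with initial rays. Both are closed subsets of $\cl(\ell)$.

We put $\ell\in\WL(\phi,[c])$ if each finite subpath of $\ell$ occurs in $\phi^k(A_c)$ for infinitely many $k\geq0$. This is a closed set. For $m\geq1$ the pigeonhole principle gives
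\begin{equation}\label{powers}
\WL(\phi,[c])=\bigcup_{0\le j<m}\WL(\phi^m,\phi^j[c]),\qquad\text{so}\qquad \WL(\phi^m)=\WL(\phi).
\end{equation}
Replacing $c$ by $c^{-1}$ shows that $\WL(\phi)$ is invariant under reversal. The unoriented weak limits of \cite{Gh-20} are obtained by forgetting orientations.

\subsection{Principal automorphisms and twist points}
For $\Phi\in\aut$, a fixed point in $\partial\F\setminus\partial\Fix(\Phi)$ is attracting or repelling for the action on $\F\cup\partial\F$ \cite[Proposition I.1]{GJLL-98}. Let $\Fix_+(\Phi)$ be the set of attracting ones and let $\Fix_N(\Phi)=\partial\Fix(\Phi)\cup\Fix_+(\Phi)$. Then $\omega(\Phi)\subset\Fix_N(\Phi)$. Note also that $\Phi$ fixes $a^+$ if and only if it fixes $a$.

An automorphism $\Phi$ representing $\phi$ is \textit{principal} if $\Fix_N(\Phi)$ has at least two points and is not the endpoint set of an axis or of a lift of a generic leaf \cite[Definition 3.1]{FH-11}. The set of these is $P(\phi)$. Every $\phi$ has a \textit{rotationless} positive power \cite[Definition 3.13, Lemma 4.42]{FH-11}; we use this notion only through Fact \ref{CT} below. The set $\B_{sing}(\phi)$ consists of the lines joining two points of $\Fix_+(\Phi)$, for some principal automorphism $\Phi$ of a rotationless power.

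\begin{lemma}\label{unique}
At most one automorphism in a given outer class fixes both endpoints of a given lift of an aperiodic line.
\end{lemma}
\begin{proof}
Two such automorphisms differ by some $i_a$ fixing both endpoints. If $a\neq1$ then $i_a$ fixes only $a^\pm$.
\end{proof}

\begin{lemma}\label{sink}
Let $\Phi\in P(\phi)$. Then $\Fix_+(\Phi)\cup\Tw(\Phi)\subset\omega(\Phi)$, and every line joining two points of $\Fix_+(\Phi)\cup\Tw(\Phi)$ is in $\WL(\phi)$.
\end{lemma}
\begin{proof}
For $P\in\Fix_+(\Phi)\cup\Tw(\Phi)$ we find $h=h_P\neq1$ such that $\Phi^k(h^+)$ and $\Phi^k(h^-)$ both tend to $P$. If $P$ is attracting, choose $h^\pm$ in its basin. Otherwise $P=a^+$, where $\Psi=i_a^{-1}\Phi$ is principal and fixes $a$. Since $\Fix_N(\Psi)\ne\{a^\pm\}$, either there is a point $Z\in\Fix_+(\Psi)$ or $\Fix(\Psi)$ is not cyclic. Accordingly, choose $h^\pm$ in the basin of $Z$, or choose $h\in\Fix(\Psi)$ not commuting with $a$. In both cases $\Psi^k(h^\pm)$ converge to points other than $a^-$, so $\Phi^k(h^\pm)=a^k\Psi^k(h^\pm)\to a^+$.

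In a Cayley tree the whole axis of $\Phi^k(h_P)$ therefore tends to $P$, and hence $\Phi^k(h_P)\to P$. If $P\neq Q$, the axes of $\Phi^k(h_P)$ and $\Phi^k(h_Q)$ are eventually disjoint, and the bridge between them converges to the line joining $P$ and $Q$. This bridge lies on the axis of $\Phi^k(h_Ph_Q)$.
\end{proof}

\subsection{Completely split train track maps}
A rotationless $\phi$ is represented by a \textit{CT} $f:G\to G$, with filtration $G_1\subset G_2\subset\cdots$ and strata $H_r$ \cite[Definition 4.7, Theorem 4.28]{FH-11}. The \textit{height} of a path is the least $r$ such that it lies in $G_r$. EG stands for exponentially growing, and $f_\#(\sigma)$ is the tightened image of $\sigma$. A decomposition $\sigma=\sigma_1\cdot\ldots\cdot\sigma_n$ is a \textit{splitting} if no cancellation ever occurs between the paths $f^k_\#(\sigma_i)$. A nontrivial path or a circuit is \textit{completely split} if it has a splitting into \textit{terms} of the following kinds, with either orientation.
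\begin{itemize}
\item \textit{Nielsen terms}: fixed edges and indivisible Nielsen paths. Any path between vertices that is fixed by $f_\#$ is a concatenation of these.
\item \textit{Twist terms}: linear edges $E_i$, for which $f(E_i)=E_iw^{d_i}$ with $w$ a closed Nielsen path and $d_i\neq0$, and exceptional paths $E_iw^q\overline E_j$, for which $d_i\neq d_j$.
\item \textit{Superlinear edges} $E$, for which $f(E)=E\cdot u$ with $u$ a closed path of lower height, based at a fixed vertex, that is not a Nielsen path.
\item \textit{EG edges}: edges of EG strata.
\item \textit{Zero terms}: taken connecting paths in zero strata. Their images are nontrivial and have lower height.
\end{itemize}
Each fixed, linear or superlinear edge is a stratum by itself. Lifts $\tilde f$ to the universal cover correspond to automorphisms $\Phi$ representing $\phi$, by the rule $\tilde f(h\tilde x)=\Phi(h)\tilde f(\tilde x)$. The following statements are from \cite{FH-11}.

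\begin{fact}\label{CT}
Let $f:G\to G$ be a CT.
\begin{enumerate}
\item The $f_\#$-image of a term is completely split. If $\sigma$ is a circuit, or a nontrivial closed path at a fixed vertex, then $f^k_\#(\sigma)$ is completely split for all large $k$. \textup{(Lemmas 4.6, 4.25.)}
\item Principal vertices, and the periodic directions at them, are fixed. The endpoints of Nielsen terms, twist terms and superlinear edges are principal. A periodic vertex that is not principal has exactly two periodic directions, and they lie in the same EG stratum. Each EG stratum contains a fixed direction at a principal vertex. \textup{(Definitions 3.18, 4.7, Lemma 3.19.)}
\item $\Phi$ is principal if and only if $\tilde f$ fixes a lift of a principal vertex. In that case $\Fix_+(\Phi)$ is the set of endpoints of the rays $\bigcup_k\tilde f^k_\#(\tilde E)$, where $\tilde E$ is an EG or superlinear edge whose initial vertex and initial direction are fixed by $\tilde f$. \textup{(Corollaries 3.17, 3.22, 3.27, Lemma 4.36; see also \cite[Section 3]{FH-18}.)}
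\item The height of an indivisible Nielsen path is that of a linear edge or of an EG stratum. An EG stratum $H_r$ has at most one, up to reversal. It has the form $\alpha\overline\beta$, where $\alpha,\beta$ are $r$-legal and begin with edges of $H_r$, and $f_\#(\alpha)=\alpha\eta$, $f_\#(\beta)=\beta\eta$ for some path $\eta$. If it exists, then $f(E)$ splits into edges of $H_r$ and Nielsen paths in $G_{r-1}$ for each edge $E$ of $H_r$. \textup{(Definition 4.7, Corollary 4.19, Lemma 4.24, and \cite[Lemma 5.11]{BH-92}.)}
\item $G_1$ is a fixed loop, or a connected EG stratum on which $f$ represents a fully irreducible outer automorphism. \textup{(Definition 4.7.)}
\end{enumerate}
\end{fact}

Let $\tau$ be a path between principal vertices, with lift $[\tilde x,\tilde y]$. Let $\tilde f,\tilde f'$ be the lifts fixing $\tilde x,\tilde y$ respectively, and let $\Phi,\Phi'$ be the corresponding principal automorphisms. We call $\tau$ a \textit{twist path} if $\Phi=i_a\Phi'$ with $1\neq a\in\Fix(\Phi)$. This condition is invariant under reversal, and it gives
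\begin{equation}\label{twist}
\tilde f^k(\tilde y)=a^k\tilde y\to a^+\in\Tw(\Phi),\qquad (\tilde f')^k(\tilde x)=a^{-k}\tilde x\to a^-\in\Tw(\Phi').
\end{equation}
Twist terms are twist paths. Indeed, for $E_i$ and $E_iw^q\overline E_j$ the element $a$ is represented by the Nielsen loop $E_iw^{d_i}\overline E_i$ and $E_iw^{d_i-d_j}\overline E_i$ respectively.

\subsection{Attracting laminations}\label{lam}
We recall the following from \cite[Section 3.1]{BFH-00}. Attracting laminations correspond bijectively to EG strata. A \textit{tile} of the EG stratum $H_r$ is a path $f^k_\#(E)$ with $E$ an oriented edge of $H_r$. It begins and ends with edges of $H_r$ and has no illegal turn in $H_r$; so each of its $H_r$-edges is a term. The leaves of the lamination of $H_r$ are the lines whose finite subpaths occur in tiles. Such a leaf is generic for this lamination if and only if it is birecurrent and crosses $H_r$. Generic leaves are aperiodic.

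We need to keep track of orientations. Draw an arrow from $E$ to $E'$ for each occurrence of the oriented $H_r$-edge $E'$ in $f(E)$. This directed graph double covers the strongly connected transition graph of $H_r$. So it has one or two components, each strongly connected, which we call \textit{classes}. By Fact \ref{CT}(2) each class has a loop, so its transition matrix is primitive. For a class $C$, let $\Lambda_C$ be the set of lines whose finite subpaths occur in tiles $f^k_\#(E)$ with $E\in C$.

By primitivity, a given tile of $C$ occurs in $f^k_\#(E)$ for all $E\in C$ and all large $k$. Hence it occurs in every subpath of a tile of $C$ that has enough $H_r$-edges. Thus an end whose finite subpaths occur in tiles of $C$, and which crosses $H_r$ infinitely often, has accumulation set $\Lambda_C$. It follows that the generic leaves of height $r$ are the lines in the sets $\Lambda_C$ both of whose ends cross $H_r$ infinitely often. We call such a line $\ell$ a \textit{generic leaf of $\Lambda_C$}. It satisfies $\Acc^\pm(\ell)=\cl(\ell)=\Lambda_C$ and $\phi(\ell)\in\Lambda_C$.

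\section{Main Theorem}\label{main}

Unless stated otherwise, in this section $\phi$ is rotationless and $f:G\to G$ is a CT representing it. We fix a power $g=f^p$ with the following properties, all of which hold when $p$ is large and sufficiently divisible:
\begin{itemize}
\item $g(v)$ is fixed by $g$ for every vertex $v$;
\item the map sending an oriented EG edge $E$ to the first edge of $g_\#(E)$ is idempotent;
\item each class $C$ has an edge $E_C$ that occurs in the interior of $g_\#(E_C)$.
\end{itemize}
An \textit{iterate} of a path or circuit $\sigma$ is some $g^k_\#(\sigma)$ with $k\geq0$. Let $L(\sigma)$ be the set of lines each of whose finite subpaths occurs in $g^k_\#(\sigma)$ for infinitely many $k$. Subpaths of a circuit are always taken in the corresponding periodic line.

\subsection{Junction lines}
Let $\alpha$ be a finite path whose endpoints are vertices or fixed points of $g$. We say that $\alpha$ is \textit{growing} if the lengths of its iterates tend to infinity and if $g^k_\#(\alpha)$ and $g^k_\#(\overline\alpha)$ converge to rays $R(\alpha)$ and $R(\overline\alpha)$. Suppose that $\alpha$ and $\beta$ are growing, that $\alpha$ ends at the initial point $v$ of $\beta$, and that $R(\overline\alpha)\neq R(\beta)$. The last condition is automatic if $\alpha\cdot\beta$ is a splitting. The \textit{junction line} $\jn\alpha\beta$ is obtained by tightening $\overline{R(\overline\alpha)}R(\beta)$. We say that it is \textit{based at} $g(v)$. If the two rays are lifted from a common point, the lift of $g$ fixing that point fixes both of their endpoints.

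\begin{lemma}\label{concat}
Let $\alpha_1,\dots,\alpha_n$ be growing paths for which the lines $\jn{\alpha_i}{\alpha_{i+1}}$ are defined, and let $\sigma$ be their tightened concatenation. Then $L(\sigma)$ is the union of these junction lines and the sets $L(\alpha_i)$. The same holds for a circuit, with indices modulo $n$.
\end{lemma}
\begin{proof}
The two rays at each junction are distinct, so the cancellation there is eventually constant. For large $k$, therefore, $g^k_\#(\sigma)$ is the concatenation of the paths $g^k_\#(\alpha_i)$ with bounded end segments removed. This gives one inclusion.

Conversely, fix a point on $\ell\in L(\sigma)$. Choose $k_j\to\infty$ and an occurrence in $g^{k_j}_\#(\sigma)$ of the subpath of radius $j$ about that point. After passing to a subsequence, the centers of these occurrences lie in iterates of the same $\alpha_i$. We may also assume that they either keep a constant distance from one junction, or move arbitrarily far from both ends of these iterates. In the first case $\ell$ is the line of that junction, and in the second $\ell\in L(\alpha_i)$.
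\end{proof}

An \textit{eigenedge} is an oriented EG or superlinear edge $E$ such that $g_\#(E)=E\cdot u$ for some path $u$.

\begin{lemma}\label{rays}
Let $\sigma$ be a completely split path. Either some iterate of $\sigma$ is a concatenation of Nielsen terms, or $\sigma$ is growing and $R(\sigma)=\nu R(\tau)$. Here $\nu$ is a possibly trivial concatenation of Nielsen terms, and $\tau$ is a twist term or an eigenedge. For an eigenedge $E$ the path $u$ is growing, and $L(E)=L(u\cdot g_\#(u))$ is the accumulation set of $R(E)$.
\end{lemma}
\begin{proof}
We induct on height, treating both orientations at once. It suffices to treat a single term, since a general path is handled by looking at its first and last growing terms.

Nielsen terms need no argument, twist terms are covered by \eqref{twist}, and a zero term can be replaced by its image, which has lower height. The image of an EG edge begins with an eigenedge. Let $E$ be superlinear, with $f(E)=E\cdot u'$. The map $f_\#$ is injective on closed paths at a fixed vertex, so no $f^k_\#(u')$ is a Nielsen path. By induction $u=u'\cdot\ldots\cdot f^{p-1}_\#(u')$ is growing. Now $E$ is an eigenedge and $R(\overline E)=R(\overline u)$.

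For an EG eigenedge, $u$ ends with an EG edge and so is growing too. The last assertion follows from $g^k_\#(E)=E\cdot u\cdot g_\#(u)\cdot\ldots\cdot g^{k-1}_\#(u)$, because the lengths of the factors tend to infinity.
\end{proof}

\begin{lemma}\label{junction}\leavevmode
\begin{enumerate}
\item Let $\sigma$ be a growing completely split path starting at a principal vertex $v$, and let $\Phi$ correspond to the lift of $f$ fixing a lift $\tilde v$. Then the lift of $R(\sigma)$ at $\tilde v$ ends in $\Fix_+(\Phi)\cup\Tw(\Phi)$.
\item For every eigenedge $E$ in a class $C$ there is a completely split path $\alpha\cdot E$, with $\alpha$ growing, such that $\jn\alpha E\in\Lambda_C$.
\item Let $\alpha\cdot\beta$ be a splitting into growing completely split paths. If $\jn\alpha\beta$ is based at a non-principal vertex, then it is a generic leaf.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $R(\sigma)=\nu R(\tau)$ as in Lemma \ref{rays}. The terminal vertex of $\tilde\nu$ is principal and is fixed by the same lift of $f$. If $\tau$ is a twist term, apply \eqref{twist}. If $\tau$ is an eigenedge, its initial direction is periodic and hence fixed by $f$, so Fact \ref{CT}(3) applies.

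(2) Choose a tile of $C$ in which $E$ occurs after the first edge, and let $\alpha$ be the part of the tile preceding this occurrence.

(3) The base vertex has exactly two periodic directions $E,E'$. They are eigenedges in one EG stratum $H_r$, and no Nielsen term or twist term starts at this vertex. By Lemma \ref{rays}, every junction line of the stated kind based there is, up to reversal, $\overline{R(E')}R(E)$. By (2) this line is a leaf of the lamination of $H_r$. Both its ends cross $H_r$ infinitely often.
\end{proof}

\subsection{Classification of weak limits}
A \textit{junction line of} a completely split path or circuit $\sigma$ is a line $\jn\alpha\beta$, where $\alpha$ and $\beta$ are adjacent growing subpaths of $\sigma$ made up of terms.

\begin{prop}\label{structure}
Let $\sigma$ be a completely split path or circuit with a growing term. Then $L(\sigma)$ consists exactly of:
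\begin{enumerate}
\item[(a)] the axes $A_a$ given by \eqref{twist} for twist terms of iterates of $\sigma$;
\item[(b)] the generic leaves of $\Lambda_C$, for the classes $C$ containing a term of an iterate of $\sigma$;
\item[(c)] the junction lines of iterates of $\sigma$.
\end{enumerate}
Each finite subpath of one of these lines occurs in $g^k_\#(\sigma)$ for all large $k$. Only finitely many of these lines are nongeneric.
\end{prop}
\begin{proof}
The listed lines are limits of the whole sequence of iterates, by \eqref{twist}, by primitivity and by definition, respectively. We prove by induction on height that there are no others and that only finitely many are nongeneric.

Cut $\sigma$ into blocks, each containing exactly one growing term $\tau$. The other terms have bounded iterates, so the block has limit set $L(\tau)$. By Lemma \ref{concat} it suffices to treat $\sigma=\tau$. A twist term has $L(\tau)=\{A_a\}$. A zero term has $L(\tau)=L(g_\#(\tau))$, and a superlinear edge has, up to reversal, $L(\tau)=L(u\cdot g_\#(u))$. The inductive hypothesis applies in these last two cases.

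Finally let $\tau$ be an edge in a class $C$ of $H_r$, so that $L(\tau)=\Lambda_C$. Consider the subpaths $E_1\cdot\mu\cdot E_2$ of the paths $g_\#(E)$, $E\in C$, in which $E_1,E_2$ are edges of $H_r$ and $\mu$ is a nontrivial path in $G_{r-1}$. There are finitely many of them. Tiles begin and end in $H_r$. So, by induction on $k$, each maximal subpath of $g^k_\#(\tau)$ in $G_{r-1}$ is the middle part $g^j_\#(\mu)$ of a subpath $g^j_\#(E_1\cdot\mu\cdot E_2)$.

Suppose $\ell\in L(\tau)$ is not a generic leaf of $\Lambda_C$. Then one end of $\ell$ is a ray in $G_{r-1}$. Fix a point inside that ray, and choose occurrences in iterates of $\tau$ of longer and longer subpaths centered at this point. After passing to a subsequence, the centers lie in paths $g^{j}_\#(\mu)$ for one fixed $E_1\cdot\mu\cdot E_2$. The lengths of these paths tend to infinity, so $\mu$ is growing and $j\to\infty$. As in Lemma \ref{concat}, either $\ell\in L(\mu)$, or $\ell$ is one of $\jn{E_1}\mu$ and $\jn\mu{E_2}$. Since $\mu$ has lower height, this completes the induction.
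\end{proof}

\begin{thm}\label{Limit}
For every $\phi\in\out$,
$$\WL(\phi)=\B_{gen}(\phi)\cup\B_{per}(\phi)\cup\B_\omega(\phi),$$
and each set $\WL(\phi,[c])$ contains only finitely many nongeneric lines. If $\phi$ is rotationless, then moreover:
\begin{enumerate}
\item the equality remains true if only principal automorphisms $\Phi\in P(\phi)$ are used in $\B_\omega(\phi)$, and for these $\omega(\Phi)=\Fix_+(\Phi)\cup\Tw(\Phi)$;
\item every line of $\WL(\phi,[c])$ is a limit of the whole sequence $\phi^k[c]$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\omega(\Phi)\subset\omega(\Phi^m)$, none of the four sets in the equality changes when $\phi$ is replaced by a positive power. In view of \eqref{powers} we may assume that $\phi$ is rotationless.

\textit{The formula for $\omega(\Phi)$.} Let $\Phi$ be principal, and let $\tilde v$ be a principal vertex fixed by $\tilde f$. Suppose $\Phi^k(h)\to P\in\partial\F$. Then $\tilde f^k_\#[\tilde v,h\tilde v]=[\tilde v,\Phi^k(h)\tilde v]$ converges to the ray ending at $P$. For large $k$ this segment projects to a growing completely split path. So $P\in\Fix_+(\Phi)\cup\Tw(\Phi)$ by Lemma \ref{junction}(1). Lemma \ref{sink} gives the other inclusion.

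\textit{Every weak limit is of the stated form.} If $[c]$ is fixed, its only weak limit is $A_c$. Otherwise we may replace $[c]$ by some $\phi^k[c]$ and represent it by a completely split circuit $\sigma$ with a growing term. Let $X=L(\sigma)$. By Proposition \ref{structure} and Lemma \ref{junction}, $X$ has finitely many nongeneric lines. Each of them is the axis of a fixed conjugacy class or joins two points of $\omega(\Phi)$ for some $\Phi\in P(\phi)$. In particular each of them is fixed by $\phi$. A generic leaf in $X$ is mapped by $\phi$ into its own closure. Hence $\phi(X)\subset X$, and since $\phi^p(X)=X$ we get $\phi(X)=X$. Thus $L(f^j_\#(\sigma))=X$ for every $j$, and $\WL(\phi,[c])=X$ by \eqref{powers}. Applying Proposition \ref{structure} to each $f^j_\#(\sigma)$, $0\le j<p$, gives (2).

\textit{Every line of the stated form is a weak limit.} This is clear for $\B_{per}(\phi)$. A generic leaf has an attracting neighborhood, and that neighborhood contains an axis. Now let $P\neq Q$ lie in $\omega(\Phi)$, where $\Phi$ represents a positive power $\psi$ of $\phi$. After raising $\Phi$ to a power we may assume that $\psi$ is rotationless. If $\Phi$ is principal, the formula for $\omega(\Phi)$ and Lemma \ref{sink} give $(P,Q)\in\WL(\psi)=\WL(\phi)$. If it is not, then $\Fix_N(\Phi)=\{P,Q\}$, and $(P,Q)$ is a generic leaf or the axis of an element fixed by $\Phi$.
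\end{proof}

Each $\Lambda_C$ lies in the limit set of one conjugacy class, so we obtain the following.

\begin{cor}
For every $\phi\in\out$, all but finitely many leaves of the attracting laminations of $\phi$ belong to $\B_{gen}(\phi)$.\qed
\end{cor}

\subsection{The limit set of one conjugacy class}
A fixed conjugacy class has only its own axis as a limit, and \eqref{powers} reduces general elements to rotationless ones. So it remains to consider non-fixed classes of a rotationless $\phi$.

\begin{definition}\label{arrow}
For aperiodic lines $\ell,\ell'$ we write $\ell\to\ell'$ if one of the following holds.
\begin{enumerate}
\item[(A)] $\ell'\in\Acc^+(\ell)$ or $\ell\in\Acc^-(\ell')$.
\item[(T)] There are lifts $\tilde\ell,\tilde\ell'$, automorphisms $\Phi,\Phi'$ representing $\phi$ and fixing the endpoints of $\tilde\ell,\tilde\ell'$ respectively, and an element $a\neq1$, such that $\tilde\ell$ ends at $a^+$, $\tilde\ell'$ begins at $a^-$, and $\Phi=i_a\Phi'$.
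\end{enumerate}
\end{definition}

Condition (T) says that the twist coordinate of $(\Phi,\Phi')$ along the common axis, in the sense of \cite{FH-11}, is positive. Note that $\ell\to\ell'$ if and only if $\overline{\ell'}\to\overline\ell$.

\begin{thm}\label{cycles}
Let $\phi\in\out$ be rotationless. A set of lines equals $\WL(\phi,[c])$ for some non-fixed conjugacy class $[c]$ if and only if it is the closure of a finite cycle $\ell_1\to\dots\to\ell_n\to\ell_1$ of aperiodic lines in $\WL(\phi)$.
\end{thm}

Junction lines can be periodic, so for the proof we enlarge the relation. A \textit{marked axis} is the $\F$-orbit of a pair $(A_a,\Phi)$, where $\Phi$ represents $\phi$ and fixes $a$. Condition (T) makes sense when $\ell$ or $\ell'$ is a marked axis, if the automorphism is required to be the marking. A \textit{chain} is a sequence of aperiodic lines and marked axes joined by arrows, with at least one arrow, in which every arrow touching a marked axis is of type (T).

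A marked axis can be deleted from the interior of a chain. Indeed, if $\ell\to\ell'\to\ell''$ with $\ell'$ a marked axis, we may use the same lift of $\ell'$ for both arrows. Then $\Phi=i_a\Phi'$ and $\Phi'=i_b\Phi''$, where $a,b$ are positive powers of one element, so $\Phi=i_{ab}\Phi''$ and $\ell\to\ell''$. The closure of the chain is unchanged, since $\ell'\in\cl(\ell)$.

Moreover, no marked axis has an arrow to itself. Such an arrow would give $\Phi=i_ai_h\Phi i_h^{-1}$ with $h$ preserving $A_a$. But then $\Phi$ fixes $h$, which forces $a=1$. Consequently
\begin{equation}\label{delete}
\text{every closed chain contains an aperiodic line,}
\end{equation}
and deleting its marked axes leaves a cycle with the same closure.

By Lemma \ref{junction}(3), a periodic junction line of a completely split path is based at a principal vertex. We mark it by the lift of $f$ fixing that vertex. A junction line $\jn\alpha\beta$, including its marking if it has one, is unchanged if we apply $g_\#$ to $\alpha$ and $\beta$ or move a non-growing term across the junction.

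\begin{lemma}\label{chain}
Let $\alpha\cdot\sigma\cdot\beta$ be a splitting into growing completely split paths. There is a chain from $\jn\alpha\sigma$ to $\jn\sigma\beta$ whose interior members lie in $L(\sigma)$ and whose closure contains $L(\sigma)$.
\end{lemma}
\begin{proof}
We induct on the height of $\sigma$. By cutting into blocks, concatenating chains and using Lemma \ref{concat}, we may assume that $\sigma$ is a single growing term. For a zero term, apply $g_\#$ and induct.

For a twist term, \eqref{twist} gives an arrow $\jn\alpha\sigma\to\jn\sigma\beta$ of type (T), and $L(\sigma)=\Acc^+\jn\alpha\sigma$.

For an edge in a class $C$ we have $\Acc^+\jn\alpha\sigma=\Acc^-\jn\sigma\beta=\Lambda_C=L(\sigma)$. So $\jn\alpha\sigma\to\ell\to\jn\sigma\beta$ for any generic leaf $\ell$ of $\Lambda_C$.

Up to reversal, the remaining case is a superlinear eigenedge $\sigma=E$. Write $g^3_\#(E)=E\cdot u_0\cdot u_1\cdot u_2$ with $u_j=g^j_\#(u)$, and put $\lambda=\jn{u_0}{u_1}=\jn{u_1}{u_2}$. The inductive hypothesis, applied to $u_0\cdot u_1\cdot u_2$, gives a closed chain at $\lambda$. Applied to $u_1\cdot u_2\cdot g^3_\#(\beta)$, it gives a chain from $\lambda$ to $\jn E\beta$. All members of these chains, except possibly the final line $\jn E\beta$, lie in $L(u)\cup\{\lambda\}=L(E)=\Acc^+\jn\alpha E$. By \eqref{delete} the closed chain contains an aperiodic line $\ell$. Start with the arrow $\jn\alpha E\to\ell$ of type (A), follow the closed chain to $\lambda$, and then follow the second chain. The closure of the first line already contains $L(E)$.
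\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
If $[c]$ is not fixed, some $\phi^k[c]$ is represented by a completely split circuit with a growing term. Cut it between two terms to get a closed path $\sigma$. Then $\WL(\phi,[c])=L(\sigma)\cup\{\jn\sigma\sigma\}$. Lemma \ref{chain}, applied to $\sigma\cdot\sigma\cdot\sigma$, gives a closed chain with exactly this closure. Deleting its marked axes gives the required cycle.

Conversely, let a cycle be given. For each class $C$, the occurrence of $E_C$ in the interior of $g_\#(E_C)$ gives a $g$-fixed point $x_C$ inside $E_C$. It splits this edge as $E_C=e_C'\cdot e_C$. We have $g_\#(e_C)=e_C\cdot u$ with $u$ growing and completely split, and $\ell_C=\jn{e_C'}{e_C}$ is a generic leaf of $\Lambda_C$. Arrows touching a generic leaf are of type (A) and depend only on the closure of that leaf. So we may assume that every generic leaf in the cycle is one of the $\ell_C$. By Proposition \ref{structure} and Lemma \ref{junction}(3), every other line in the cycle is a junction line based at a principal vertex.

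Let $\gamma$ be a growing path with $g$-fixed endpoints. We say that $\gamma$ \textit{leaves along} $\ell$ if, for suitable lifts, one lift of $g$ fixes the initial point of $\tilde\gamma$ and both endpoints of $\tilde\ell$, and the corresponding lift of $R(\gamma)$ ends at the terminal endpoint of $\tilde\ell$. We say that $\gamma$ \textit{arrives along} $\ell$ if $\overline\gamma$ leaves along $\overline\ell$.

\smallskip
\textbf{Claim.} For each arrow $\ell\to\ell'$ of the cycle there is a path $\gamma$ that leaves along $\ell$, arrives along $\ell'$, and satisfies $L(\gamma)\subset\cl(\ell)\cup\cl(\ell')$.

\smallskip
Suppose the arrow is of type (T). Both lines are nongeneric, so by Lemma \ref{unique} the lifts of $f$ corresponding to $\Phi$ and $\Phi'$ fix principal vertices $\tilde x$ and $\tilde y$. The projection $\gamma$ of $[\tilde x,\tilde y]$ is a twist path. By \eqref{twist} it has the required properties, with $L(\gamma)=\{A_a\}$.

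For type (A) we may assume, by reversal, that $\ell'\in\Acc^+(\ell)$. If $\ell=\ell_C$, put $e=e_C$. Otherwise the forward ray of the junction line $\ell$ is $\nu R(\tau)$, as in Lemma \ref{rays}. It accumulates on an aperiodic line, so $\tau$ is an eigenedge, and we put $e=\tau$. In both cases $\ell$ ends with the ray
$$R=e\cdot u\cdot g_\#(u)\cdot g^2_\#(u)\cdots,$$
and the lift of $g$ fixing the initial point of $\tilde R$ fixes the endpoints of $\tilde\ell$. Also $\Acc^+(\ell)=L(u\cdot g_\#(u))$. By Proposition \ref{structure} there are two possibilities for $\ell'$.
\begin{itemize}
\item It is a junction line of an iterate of $u\cdot g_\#(u)$. After one more iteration the junction vertex is $g$-fixed, and we cut $R$ there.
\item It is some $\ell_{C'}$, and $E_{C'}$ is a term of an iterate of $u\cdot g_\#(u)$. We cut $R$ at the point $x_{C'}$ of that term.
\end{itemize}
Let $\gamma$ be the resulting initial segment of $R$. The ray $R$ splits at the cut point, so the iterates of $\gamma$ are initial segments of $R$. Thus $\gamma$ leaves along $\ell$ and $L(\gamma)\subset\Acc^+(\ell)$. By the choice of cut point $\gamma$ arrives along $\ell'$. This proves the claim.

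\smallskip
Let $\gamma_i$ be the path given by the claim for $\ell_i\to\ell_{i+1}$. Choose lifts of $\gamma_{i-1}$ and $\gamma_i$ that arrive and leave along the same lift $\tilde\ell_i$. By Lemma \ref{unique}, the terminal point of $\tilde\gamma_{i-1}$ and the initial point of $\tilde\gamma_i$ are fixed by the same lift of $g$. The segment between them projects to a possibly trivial path $\nu_i$ with $g_\#(\nu_i)=\nu_i$.

Let $\alpha_i$ be the tightening of $\gamma_i\nu_{i+1}$. It is growing, $L(\alpha_i)=L(\gamma_i)$, and $\jn{\alpha_{i-1}}{\alpha_i}=\ell_i$. Let $[c]$ be the conjugacy class of $\alpha_1\cdots\alpha_n$. By Lemma \ref{concat} and Theorem \ref{Limit}(2),
$$\WL(\phi,[c])=\{\ell_1,\dots,\ell_n\}\cup L(\gamma_1)\cup\dots\cup L(\gamma_n).$$
This set is closed, contains the cycle, and is contained in the closure of the cycle. It contains an aperiodic line, so $[c]$ is not fixed.
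\end{proof}

\section{Applications}\label{appl}

\subsection{The number of nongeneric weak limits}
If $\phi$ is hyperbolic, then $N\geq3$, the set $\B_{per}(\phi)$ is empty, and there are no twist points. Theorem \ref{Limit} becomes
\begin{equation}\label{hypcase}
\WL(\phi)=\B_{gen}(\phi)\cup\B_{sing}(\phi).
\end{equation}
Recall that $\mathfrak n(\phi)$ is the number of unoriented nongeneric lines in $\WL(\phi)$.

\begin{thm}\label{count}
If $\phi\in\out$ is hyperbolic then $\mathfrak n(\phi)\leq 2N^2-2N-2$. For every $N\geq3$ there is a hyperbolic $\phi$ for which equality holds.
\end{thm}

\begin{proof}[Proof of the upper bound]
Pass to a rotationless power and take a CT $f:G\to G$. There are no nontrivial closed Nielsen paths, and hence no linear edges. The stratum $G_1$ is EG, and its rank $m$ is at least $3$. Let $s$ be the number of EG strata, $t$ the number of superlinear strata, and $n\leq s$ the number of unoriented indivisible Nielsen paths.

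\smallskip
\textbf{Step 1: Nielsen classes.} Form a graph whose vertices are the principal vertices and whose edges are the unoriented Nielsen terms. Distinct edges have distinct heights, so an embedded cycle would tighten to a nontrivial closed Nielsen path. Hence each component $K$ is a tree. Choose a lift of $K$. Its vertices are exactly the fixed vertices of one lift of $f$, with principal automorphism $\Phi_K$, say. Every principal automorphism is conjugate to some $\Phi_K$ by an inner automorphism.

Let $W_K$ be the graph with vertex set $\Fix_+(\Phi_K)$ in which two points are adjacent if a generic leaf joins them. Let $a_K\geq2$ and $b_K$ be its numbers of vertices and edges. By Theorem \ref{Limit}(1),
\begin{equation}\label{nsum}
\mathfrak n(\phi)\leq\sum_K\Big(\binom{a_K}2-b_K\Big).
\end{equation}
Parts (1) and (2) of Lemma \ref{junction} give the following.
\begin{enumerate}
\item[$(*)$] If a vertex of $W_K$ is the endpoint of the ray of an edge in an EG stratum $H_r$, then a leaf of the lamination of $H_r$ joins it to another vertex of $W_K$.
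\end{enumerate}

Let $\kappa(v)$ be the number of fixed directions at $v$ if $v$ is principal, and let $\kappa(v)=2$ otherwise. Put $D=\sum_v(\val(v)-\kappa(v))$, so that $\sum_v(\kappa(v)-2)=2N-2-D$. Suppose $K$ has $e_K$ fixed edges and $n_K$ indivisible Nielsen paths, and hence $e_K+n_K+1$ vertices. By Fact \ref{CT}(3), every vertex of $W_K$ comes from a fixed direction that is not in a fixed edge. By Fact \ref{CT}(4), the directions at the two ends of an indivisible Nielsen path give the same point. Different such paths involve directions in different strata. Therefore
$$a_K-2\leq\sum_{v\in K}\kappa(v)-2e_K-n_K-2=\sum_{v\in K}(\kappa(v)-2)+n_K.$$
Putting $\delta=D-n$ and summing over $K$, we get
\begin{equation}\label{index}
\sum_K(a_K-2)\leq 2N-2-\delta.
\end{equation}

\smallskip
\textbf{Step 2: a lower bound for $\delta$.} Every EG stratum $H_r$ contains a nondegenerate illegal turn. Otherwise every circuit in $G_r$ would be $r$-legal, and $f_\#$ would multiply its Perron--Frobenius length in $H_r$ by a constant greater than $1$ \cite[Section 5]{BH-92}. But $f_\#$ permutes the circuits of $G_r$, so taking preimages would give circuits whose length in $H_r$ is positive and arbitrarily small. This is impossible.

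Choose one such turn in each EG stratum $H_r$. Its vertex has valence at least $3$ in $G_r$, because a generic leaf crosses both of its edges without taking the turn.

For $v\in G_1$ let $\val_1(v)\geq 2$ be the valence in $G_1$. Let $\kappa_1(v)$ be the number of fixed directions in $G_1$ at $v$ if $v$ is principal, and $2$ otherwise. Put $D_1=\sum_{v\in G_1}(\val_1(v)-\kappa_1(v))$. All summands are nonnegative. The summand at the chosen turn of $G_1$ is positive, so $D_1\geq1$.

We claim that $D\geq D_1+(s-1)+t$, and check this vertex by vertex. At a principal vertex, $D-D_1$ counts the non-fixed directions outside $G_1$. These include the terminal direction of each superlinear edge ending there, and at least one direction of each chosen turn there of height greater than $1$. Now suppose a non-principal vertex $v$ carries $j$ chosen turns of height greater than $1$. If $v\in G_1$, it contributes $\val(v)-\val_1(v)\geq 2j$. If $v\notin G_1$, it contributes $\val(v)-2\geq0$, and for $j\geq1$ this is at least $\max(2j,3)-2\geq j$. The claim follows, and hence
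\begin{equation}\label{defect}
\delta\geq(D_1-1)+(s-n)+t,
\end{equation}
where all three summands are nonnegative.

\smallskip
\textbf{Step 3: the case $\delta\geq1$.} Suppose $a_K=2$ and both points come from EG strata, say $H_r$ and $H_{r'}$. By $(*)$ the line joining them is a leaf of both laminations. Then $r=r'$ and the line is generic, which is impossible since $\Phi_K$ is principal. So each $K$ with $a_K=2$ contains the initial vertex of a superlinear eigenedge. There are at most $t\leq\delta$ such components.

All leaves of the lamination of $G_1$ are generic. So Fact \ref{CT}(2) and $(*)$ give a component with $b_K\geq1$. This component has $a_K\geq3$, whence $\delta\leq2N-3$. For $i,j\geq1$ we have $\binom{i+2}2+\binom{j+2}2\leq\binom{i+j+2}2$. Applying this to the components with $a_K\geq3$, we obtain from \eqref{nsum} and \eqref{index}
$$\mathfrak n(\phi)\leq\binom{2N-\delta}2+\delta-1\leq\binom{2N-1}2\leq 2N^2-2N-2.$$
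The last inequality uses $N\geq3$.

\smallskip
\textbf{Step 4: the case $\delta=0$.} By \eqref{defect} we have $D_1=1$, $n=s$ and $t=0$. By Fact \ref{CT}(4), the subpaths in $G_{r-1}$ of the tiles of any EG stratum $H_r$ have bounded length. So all leaves of all attracting laminations are generic. By $(*)$, every vertex of $W=\bigsqcup W_K$ has degree at least $1$.

Let $S$ be the set of principal vertices in $G_1$, and let $V$ be the set of vertices of $W$ coming from directions in $G_1$. Since $G_1$ contains an indivisible Nielsen path, $|V|\leq\sum_{v\in S}\kappa_1(v)-1$.

For $v\in S$, consider the graph on the directions of $G_1$ at $v$ whose edges are the turns taken by tiles of $G_1$. It is connected, because $f|_{G_1}$ is a train track map for a fully irreducible element \cite[Section 4]{Ka-14}. A high power of $f$ retracts this graph onto the subgraph spanned by the fixed directions. That subgraph is therefore connected, and has at least $\kappa_1(v)-1$ edges. Each such edge $\{E,E'\}$ gives a generic leaf $\overline{R(E')}R(E)$, and so an edge of $W$ with both ends in $V$. These edges of $W$ are all distinct, since the relevant lift of $f$ expands the lifted leaf and fixes only one vertex on it. Hence
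\begin{align*}
\sum_K(2b_K-a_K)&\geq\sum_{P\in V}(\deg P-1)\geq 2\sum_{v\in S}(\kappa_1(v)-1)-|V|\\
&\geq\sum_{v\in S}(\kappa_1(v)-2)+1=(2m-2-D_1)+1\geq4.
\end{align*}
By \eqref{index} each $a_K$ is at most $2N$. So \eqref{nsum} gives
$$\mathfrak n(\phi)\leq\frac12\sum_Ka_K(a_K-2)-2\leq N(2N-2)-2,$$
as required.
\end{proof}

\begin{proof}[Proof of sharpness]
Consider the automorphism
$$\Theta:\quad x\mapsto yzx^2zx^2,\qquad y\mapsto yzx^2,\qquad z\mapsto zx.$$
It is the automorphism $\alpha_3^{-1}$ of J\"ager and Lustig \cite{JL-08}, who show that it has no periodic conjugacy class and find its six attracting fixed points. We recall these points. For each pair $(w,u)$ below one checks that $\Theta(w)=wu$. So $\Theta^k(w)$ converges to the reduced infinite word $wu\Theta(u)\Theta^2(u)\cdots$, which is a point of $\omega(\Theta)$.
$$\begin{array}{c|c|c||c|c|c}
 &w&u& &w&u\\ \hline
P_1&y&zx^2&Q_1&y\bar x&\bar x\bar z\bar y\\
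P_2&z&x&Q_2&z\bar x&\bar z\bar x^2\bar z\bar y\\
P_3&\bar xyzx&xzx^2&Q_3&\bar x&\bar x\bar z\bar x^2\bar z\bar y
\end{array}$$
The six points are distinguished by their first two letters. Since $\Theta$ is positive, a generic leaf is a positive word in one of its two orientations. The $P_j$ are eventually positive and the $Q_i$ are eventually negative, so a positive line between two of the six points must run from some $Q_i$ to some $P_j$. The word $Q_1^{-1}$ ends in $\bar y$, which cancels only against $P_1$. The word $Q_2^{-1}$ ends in $\bar z$, which cancels only against $P_2$. So at most five of the fifteen pairs are joined by generic leaves.

Let $\theta:Y\to Y$ be the expanding train track map on the rose that realizes $\Theta$, and let $v$ be the vertex. The map $\theta$ has infinitely many periodic points, but only finitely many indivisible periodic Nielsen paths \cite[Section 4.2]{BFH-00}. So we can choose distinct periodic points $v_1,\dots,v_{N-3}$, other than $v$, none of which is an endpoint of a nontrivial periodic Nielsen path. Let $\theta^q$ fix all of them. Attach an edge $e_i$ from $v$ to each $v_i$, and extend $\theta^q$ by the identity on the new edges. The result is a relative train track map $f$ representing an outer automorphism $\phi$ in rank $N$. Its only EG stratum is $Y$, so its generic leaves are those of $\Theta$.

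We check that $\phi$ is hyperbolic. A circuit fixed by a power of $f_\#$ cannot lie in $Y$, so it crosses some $e_i$. The map $\theta^q_\#$ sends nontrivial paths between fixed points to nontrivial paths, so the new edges never cancel under iteration. Hence the maximal subpaths of the circuit in $Y$ are periodic Nielsen paths. Since $e_i$ is the only new edge at $v_i$, one of these subpaths is nontrivial and has $v_i$ as an endpoint. This contradicts the choice of $v_i$.

Let $\tilde f$ fix a lift $\tilde v$, and let $\Phi$ be the corresponding automorphism. Then $\omega(\Phi)$ contains the six points above. The map $\tilde f$ also fixes the far end $\tilde v_i$ of the lift of $e_i$ at $\tilde v$. The two directions of $Y$ at $\tilde v_i$ are fixed and generate two invariant rays. If $h\tilde v$ lies on one of these rays, then $\Phi^k(h)$ converges to its endpoint. This gives $6+2(N-3)=2N$ distinct points of $\omega(\Phi)$.

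By Theorem \ref{Limit}, all lines joining two of these points are weak limits. They are aperiodic, since $\Fix(\Phi)$ is trivial. Different pairs give different lines: if $h\in\F$ carries one pair to another, then $i_h\Phi i_h^{-1}=\Phi$ by Lemma \ref{unique}, so $\Phi(h)=h$ and $h=1$. A line crossing a new edge is nongeneric. Hence at most $5+(N-3)$ of the lines are generic, and
$$\mathfrak n(\phi)\geq\binom{2N}2-(N+2)=2N^2-2N-2.$$
Together with the upper bound this gives equality.
\end{proof}

\subsection{Hyperbolicity in terms of weak limits}
The last result shows that Theorem \ref{count} covers every case in which $\mathfrak n(\phi)$ is finite. It also shows that the bound is optimal even for the limits of a single conjugacy class.

\begin{cor}\label{hyp}
For $\phi\in\out$ the following are equivalent:
\begin{enumerate}
\item $\phi$ is hyperbolic;
\item $\WL(\phi)=\WL(\phi,[c])$ for some $[c]$;
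\item $\mathfrak n(\phi)$ is finite;
\item $\WL(\phi)$ is closed.
\end{enumerate}
\end{cor}
\begin{proof}
$(1)\Rightarrow(2)$. By \eqref{powers} we may assume that $\phi$ is rotationless. By Step 1 above, only finitely many lines join two attracting fixed points of an element of $P(\phi)$. Each $\Lambda_C$ lies in the closure of one of them, by Fact \ref{CT}(2) and $(*)$. Each of these lines has a neighborhood all of whose lines converge to it under iteration. Any $c$ whose axis lies in all these neighborhoods will do, and such a $c$ exists because finitely many reduced words always occur in a common cyclically reduced word.

$(2)\Rightarrow(3)$ is part of Theorem \ref{Limit}.

$(3)\Rightarrow(4)$. The set $\WL(\phi)$ contains the closure of each of its lines. Under (3) it is the union of finitely many such closures.

$(4)\Rightarrow(1)$. Suppose $\phi$ is not hyperbolic. After passing to a power, $\phi$ is rotationless and fixes a conjugacy class. The circuit of this class is a concatenation of Nielsen terms, so some $\Phi\in P(\phi)$ fixes an element $a\neq1$, which we may take not to be a proper power. The lift $\tilde f$ is a quasi-isometry commuting with $a$. So it moves the projection to $A_a$ of any boundary point other than $a^\pm$ by a uniformly bounded distance. For large $|j|$, therefore, $i_a^j\Phi$ fixes only $a^\pm$ and is not principal. Replace $\Phi$ by the principal $i_a^j\Phi$ with least $j$. Then $a^+\notin\Tw(\Phi)$, so $a^+\notin\omega(\Phi)$.

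Since $\Phi$ is principal, there is a point $P\in\Fix_+(\Phi)$, or else a point $P=b^-$ with $b\in\Fix(\Phi)$ not commuting with $a$. The line $(P,a^+)$ is the limit of the lines $(P,a^jP)$ in the first case, and of the axes of $a^jb^j$ in the second. So it lies in the closure of $\WL(\phi)$. It is aperiodic and has a periodic end, so it is nongeneric. By Lemma \ref{unique}, $\Phi$ is the only representative of $\phi$ fixing $P$ and $a^+$. Theorem \ref{Limit}(1) now shows that this line is not in $\WL(\phi)$.
\end{proof}

\begin{remark}\label{correction}
The main theorem of \cite{Gh-20} (we refer to the arXiv version) is stated with the set $\B_{\Fix_+}(\phi)$ of all lines having both endpoints in $\bigcup_{\Phi\in P(\phi)}\Fix_+(\Phi)$, and it asserts that every such line is a weak limit. This union is nonempty and $\F$-invariant, so $\B_{\Fix_+}(\phi)$ is dense in $\B$. For hyperbolic $\phi$, however, $\WL(\phi)$ is closed and contains no axis. So it does not contain $\B_{\Fix_+}(\phi)$. The correct equality is \eqref{hypcase}, which is the form announced at the start of \cite[Section 3]{Gh-20}. Accordingly, the ending lamination of the mapping torus consists of the generic leaves and singular lines of $\phi$ and $\phi^{-1}$.
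\end{remark}

\begin{thebibliography}{99}

\bibitem{BFH-00} M.~Bestvina, M.~Feighn and M.~Handel. The Tits alternative for $\mathrm{Out}(F_n)$ I: Dynamics of exponentially-growing automorphisms. \emph{Ann. of Math.}, 151:517--623, 2000.

\bibitem{BH-92} M.~Bestvina and M.~Handel. Train tracks and automorphisms of free groups. \emph{Ann. of Math.}, 135:1--51, 1992.

\bibitem{BHLM-26} I.~Bhattacharyya, R.~Halder, N.~Lazarovich and M.~Mj. Finiteness of Cannon--Thurston fibers. arXiv:2603.22428, 2026.

\bibitem{FH-11} M.~Feighn and M.~Handel. The recognition theorem for $\mathrm{Out}(F_n)$. \emph{Groups Geom. Dyn.}, 5:39--106, 2011.

\bibitem{FH-18} M.~Feighn and M.~Handel. Algorithmic constructions of relative train track maps and CTs. \emph{Groups Geom. Dyn.}, 12:1159--1238, 2018.

\bibitem{FH-19} M.~Feighn and M.~Handel. The conjugacy problem for UPG elements of $\mathrm{Out}(F_n)$. arXiv:1906.04147.

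\bibitem{GJLL-98} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig. An index for counting fixed points of automorphisms of free groups. \emph{Duke Math. J.}, 93:425--452, 1998.

\bibitem{Gh-20} P.~Ghosh. Limits of conjugacy classes under iterates of hyperbolic elements of $\mathsf{Out}(\mathbb F)$. \emph{Groups Geom. Dyn.}, 14:177--211, 2020. arXiv:1709.09024.

\bibitem{Hi-11} A.~Hilion. Free group automorphisms with parabolic boundary orbits. arXiv:1103.6047.

\bibitem{HL-22} A.~Hilion and G.~Levitt. A Pansiot-type subword complexity theorem for automorphisms of free groups. arXiv:2208.00676.

\bibitem{JL-08} A.~J\"ager and M.~Lustig. Free group automorphisms with many fixed points at infinity. \emph{Geom. Topol. Monogr.}, 14:321--333, 2008.

\bibitem{Ka-14} I.~Kapovich. Algorithmic detectability of iwip automorphisms. \emph{Bull. London Math. Soc.}, 46:279--290, 2014.

\bibitem{KL-14} I.~Kapovich and M.~Lustig. Invariant laminations for irreducible automorphisms of free groups. \emph{Q. J. Math.}, 65:1241--1275, 2014.

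\bibitem{KL-15} I.~Kapovich and M.~Lustig. Cannon--Thurston fibers for iwip automorphisms of $F_N$. \emph{J. London Math. Soc.}, 91:203--224, 2015.

\bibitem{LL-08} G.~Levitt and M.~Lustig. Automorphisms of free groups have asymptotically periodic dynamics. \emph{J. Reine Angew. Math.}, 619:1--36, 2008.

\bibitem{Mj-97} M.~Mitra. Ending laminations for hyperbolic group extensions. \emph{Geom. Funct. Anal.}, 7:379--402, 1997.

\end{thebibliography}

\end{document}
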